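\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\le\leqslant
\let\ge\geqslant
\let\epsilon\varepsilon
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{Bounds on the Clique Chromatic Number by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joret, Micek, Reed, and Smid state that graphs of maximum degree $\Delta$ have
clique chromatic number at most $(1+o(1))\frac{\Delta}{\log\Delta}$. We show
that their proof is incorrect: on rook's graphs, their procedure needs more than
$\Delta/4$ colours. We do not recover their statement in full. By a short
counting argument, we prove the bound
$(2+o(1))\frac{\Delta\log\log\Delta}{\log\Delta}$ for all graphs. We also prove
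their bound, with its constant, for a class that contains all line graphs and
all graphs with bipartite neighbourhoods.
\end{abstract}

\section{Overview and Background}

Throughout, a \emph{maximal clique} of a graph $G$ is a clique that has at least
two vertices and lies in no larger clique. A \emph{clique colouring} assigns
colours to the vertices so that every maximal clique receives at least two
colours. The least number of colours for which this is possible is the
\emph{clique chromatic number} $\chi_c(G)$. Bacs\'o, Gravier, Gy\'arf\'as,
Preissmann, and Seb\H{o}~\cite{BGGPS} record Kotlov's bound of $2\sqrt n$ for
$n$-vertex graphs, and leave open whether $o(\sqrt n)$ colours suffice.

In a triangle-free graph, clique colourings are just proper colourings.
Molloy~\cite{M}, sharpening a theorem of Johansson, showed that such a graph can
be coloured with $(1+o(1))\Delta/\log\Delta$ colours, where $\Delta$ is its
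maximum degree. The main theorem of Joret, Micek, Reed, and Smid~\cite{JMRS}
asserts that, for every $\epsilon>0$, all graphs of sufficiently large maximum
degree $\Delta$ satisfy
\begin{equation}\label{claim}
\chi_c(G)\le\frac{(1+\epsilon)\Delta}{\log\Delta}.
\end{equation}

Our aim was a simpler proof of~\eqref{claim}, and \textbf{we fall short of it}.
The proof in~\cite{JMRS}, which is the only one we know of, turns out to be
invalid. As we show in Section~\ref{sec:rook}, there are graphs on which its
algorithm cannot succeed, whatever random choices it makes. We can neither prove
nor refute~\eqref{claim}. We prove it up to a factor $O(\log\log\Delta)$ for all
graphs, which is enough to answer the question from~\cite{BGGPS}, and we prove
it exactly under a condition on neighbourhoods.

The proofs are self-contained, and need no entropy compression, local lemma, or
concentration inequality. They use the counting method of Rosenfeld~\cite{R},
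which Hurley and Pirot~\cite{HP} applied to Molloy's theorem in an argument that
Martinsson~\cite{Ma} then shortened. Our proof of Theorem~\ref{sharp} is a small
variation on theirs. For Theorem~\ref{general} we weight the colourings as in
the antiferromagnetic Potts model. We also use the fact that a large stable set
in a neighbourhood yields exponentially many configurations, an idea from the
work of Shearer~\cite{S} and Alon~\cite{A}. What we add is that, under these
weights, a colour with few appearances around a vertex can usually be given to
that vertex without completing a monochromatic maximal clique.

\section{The Results}

Logarithms are natural, and $N(v)$ is the set of neighbours of $v$. We write
$S+v$ for $S\cup\{v\}$, and use a minus sign for set difference.

\begin{theorem}\label{general}
Let $\epsilon>0$, and let $\Delta$ be sufficiently large in terms of $\epsilon$.
If $G$ has maximum degree at most $\Delta$, then
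$\chi_c(G)\le\frac{(2+\epsilon)\Delta\log\log\Delta}{\log\Delta}$.
\end{theorem}

\begin{theorem}\label{sharp}
Let $0<\epsilon\le1$, let $\Delta$ be sufficiently large in terms of $\epsilon$,
and let $G$ have maximum degree at most $\Delta$. Suppose that for each vertex
$v$, some stable set $I_v\subseteq N(v)$ meets all but at most
$\Delta^{1+\epsilon/4}$ of the maximal cliques containing $v$. Then
$\chi_c(G)\le\frac{(1+\epsilon)\Delta}{\log\Delta}$.
\end{theorem}

The hypothesis of Theorem~\ref{sharp} holds when every neighbourhood induces a
bipartite graph: take one side, chosen to contain all the isolated vertices. It
holds with $I_v=\emptyset$ when each edge is in at most $\Delta^{\epsilon/4}$
maximal cliques. This covers line graphs of simple graphs, where each edge is in
at most two.

In terms of the number of vertices, Theorem~\ref{general} gives:

\begin{corollary}
If $G$ has $n$ vertices, then
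$\chi_c(G)=O\Bigl(\sqrt{\frac{n\log\log n}{\log n}}\Bigr)$.
\end{corollary}

\begin{proof}[Proof of corollary]
We use the reduction in~\cite{JMRS}, which the error does not affect. Put
$d=\lceil\sqrt{n\log n/\log\log n}\,\rceil$. While the remaining graph has a
vertex $v$ of degree more than $d$, colour $v$ with $0$, give all its remaining
neighbours one new colour, and delete $v$ and these neighbours. This uses at
most $1+n/d$ colours. Colour $0$ forms a stable set, and every other class lies
in the neighbourhood of a vertex, so no class contains a maximal clique. By
Theorem~\ref{general}, the graph $H$ that is left has a clique colouring with
$O(d\log\log d/\log d)$ further colours. This completes a clique colouring of
$G$, since a maximal clique of $G$ inside $H$ is also maximal in $H$.
\end{proof}

The two theorems are proved by the same induction. Fix a number $q$ of colours,
and reals $0<\theta\le1$ and $\ell\ge1$. For $S\subseteq V(G)$, define the
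\emph{weight} $w(\sigma)$ of a colouring $\sigma\colon S\to\{1,\dots,q\}$ as
follows. If $S$ contains a monochromatic maximal clique of $G$, then
$w(\sigma)=0$. Otherwise $w(\sigma)=\theta^m$, where $m$ is the number of
monochromatic edges in $S$. Let $Z(S)$ be the total weight of the colourings of
$S$, so that $Z(\emptyset)=1$. We will show by induction on $|S|$ that
\begin{equation}\label{growth}
Z(S+v)\ge\ell\,Z(S)\qquad\text{for all }v\notin S.
\end{equation}
Then $Z(V(G))>0$, and so $\chi_c(G)\le q$.

Given a colouring of some of the vertices, we define for each vertex $u$,
coloured or not, and each colour $c$:
\begin{itemize}
\item $\lambda_u(c)=0$ if $u$ is in a maximal clique whose other vertices all
have colour $c$, and otherwise $\lambda_u(c)=\theta^{j}$, where $j$ is the
number of neighbours of $u$ with colour $c$;
\item $\Lambda_u=\sum_c\lambda_u(c)$.
\end{itemize}
Thus $\lambda_u(c)$ lies in $[0,1]$ and depends only on which neighbours of $u$
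have colour $c$. A stable set meets each clique at most once. Hence, if
$I\subseteq S$ is stable and $\rho$ is the restriction of $\sigma$ to $S-I$,
then $\rho$ determines $\lambda_u$ for all $u\in I$, and
\begin{equation}\label{product}
w(\sigma)=w(\rho)\prod_{u\in I}\lambda_u(\sigma(u)).
\end{equation}

From now on, fix $S$ and $v\notin S$, put $N=N(v)\cap S$, and assume
that~\eqref{growth} holds for all sets smaller than $S$. Then $Z(S)\ge1$, and
$Z(S)\ge\ell^{|Q|}Z(S-Q)$ for every $Q\subseteq S$. Choose a random colouring
$\sigma$ of $S$ with probability $w(\sigma)/Z(S)$. By~\eqref{product} we have
$Z(S+v)/Z(S)=\E(\Lambda_v)$, so our task is to show that
\begin{equation}\label{goal}
\E(\Lambda_v)\ge\ell .
\end{equation}

\begin{lemma}\label{basic}
Let $u\in S$. Then $\Pr(\Lambda_u\le s)\le s/\ell$ for every $s>0$, and
$\Pr(\sigma(u)=\sigma(y))\le1/\ell$ for every $y\in S-u$.
\end{lemma}

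\begin{proof}
By~\eqref{product} with $I=\{u\}$, the two events have total weight at most
$sZ(S-u)$ and $Z(S-u)$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
We take
\[
q=\left\lfloor\frac{(2+\epsilon)\Delta\log\log\Delta}{\log\Delta}\right\rfloor,
\qquad \ell=\log^2\Delta,\qquad \theta=\frac1{4\ell},\qquad
t=\left\lfloor\frac{\log\Delta}{(2+\epsilon/2)\log\log\Delta}\right\rfloor .
\]
For $Q\subseteq N$, let
\[
I_Q=\{u\in N-Q:\ Q+u+v\text{ is a maximal clique}\}.
\]
This set is stable, since two adjacent members $u,u'$ would give the larger
clique $Q+u+u'+v$. This is our only use of maximality.

Fix a colour $c$, and define the following in terms of $\sigma$:
\begin{itemize}
\item $T$ is the set of vertices of $N$ with colour $c$;
\item $\mu_u=\sum_{d\ne c}\lambda_u(d)$, for each vertex $u$;
\item $x_Q$ is the sum of $\lambda_u(c)/\mu_u$ over all $u\in I_Q-T$ with
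$\mu_u\ge1$.
\end{itemize}
Note that $x_Q\le\Delta$. We first show that $x_Q$ is rarely large when
$Q\subseteq T$, because uncolouring $Q$ would then create too much weight.

\begin{lemma}\label{release}
For all $Q\subseteq U\subseteq N$, we have
$\Pr\bigl(T=U\text{ and }x_Q>\ell\theta^{|Q|}\bigr)\le2^{-\ell}$.
\end{lemma}

\begin{proof}
Put $I=I_Q-U$, and let $\mathcal R$ be the set of restrictions to $S-I$ of the
colourings in the event. None of these colourings uses $c$ on $I$, so
by~\eqref{product} their total weight is at most
\[
W=\sum_{\rho\in\mathcal R}w(\rho)\prod_{u\in I}\mu_u .
\]
For $\rho\in\mathcal R$, obtain $\rho'$ by uncolouring $Q$, and use primes for
quantities computed from $\rho'$. As $\rho$ gives colour $c$ to all of $Q$, the
map $\rho\mapsto\rho'$ is injective. Uncolouring cannot decrease $w$ or any
$\lambda_u(d)$. Moreover, each $u\in I$ is adjacent to all of $Q$, so
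\[
\theta^{-|Q|}\lambda_u(c)\le\lambda'_u(c)\le1 .
\]
Thus $\Lambda'_u\ge\mu_u$ for every $u\in I$. If $\mu_u\ge1$, then
$z_u=\theta^{-|Q|}\lambda_u(c)/\mu_u$ lies in $[0,1]$, and we have the stronger
bound $\Lambda'_u\ge(1+z_u)\mu_u\ge2^{z_u}\mu_u$. By the definition of
$\mathcal R$, these $z_u$ sum to more than $\ell$. Applying~\eqref{product} to
$S-Q$ now gives
\[
Z(S)\ge Z(S-Q)\ge\sum_{\rho\in\mathcal R}w(\rho')\prod_{u\in I}\Lambda'_u
\ge2^{\ell}\,W.\qedhere
\]
\end{proof}

Next, consider the events
\begin{itemize}
\item $B$: $\lambda_v(c)=0$;
\item $F_k$: $|T|=k$, and $\mu_u\ge k$ for all $u\in T$.
\end{itemize}
The events $F_k$ are disjoint, and $B\cap F_0=\emptyset$.

\begin{lemma}\label{switch}
For $1\le k\le t$, we have $\Pr(B\cap F_k)\le2\ell\,\Pr(F_{k-1})+\Delta^{-3}$.
\end{lemma}

\begin{proof}
Let $\sigma\in B\cap F_k$. Since $B$ holds, we can choose $u\in T$ and
$Q\subseteq T-u$ with $u\in I_Q$. For $d\ne c$, let $\sigma_d$ be the result of
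recolouring $u$ with $d$. This does not change $\lambda_u$, and $\mu_u\ge1$, so
by~\eqref{product},
\[
w(\sigma)=\sum_{d\ne c}w(\sigma_d)\,\frac{\lambda_u(c)}{\mu_u}.
\]
The ratio on the right is one of the terms of $x_Q$ for the colouring
$\sigma_d$. For $y\in T-u$, the recolouring affects only the term
$\lambda_y(d)$ of $\mu_y$, so $\mu_y$ drops by at most $1$. Hence
$\sigma_d\in F_{k-1}$. As the pair $(\sigma_d,u)$ determines $\sigma$ and $d$,
summing over $\sigma$ gives
\[
\Pr(B\cap F_k)\le\E\Bigl(\mathbf 1_{F_{k-1}}\sum_{Q\subseteq T}x_Q\Bigr).
\]
When $F_{k-1}$ holds, the terms with $x_Q\le\ell\theta^{|Q|}$ add up to at most
$\ell(1+\theta)^{k-1}\le2\ell$. For the other terms, apply Lemma~\ref{release}
to each of the at most $(2\Delta)^{k-1}$ pairs $Q\subseteq U\subseteq N$ with
$|U|=k-1$. Since $x_Q\le\Delta$, they contribute at most $(2\Delta)^t2^{-\ell}$
to the expectation. This is at most $\Delta^{-3}$, because $t=o(\log\Delta)$.
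\end{proof}

If $F_k$ holds and $B$ does not, then $\lambda_v(c)=\theta^k$. Using
Lemma~\ref{switch} and $2\ell\theta=\frac12$, we get
\begin{align*}
\E(\lambda_v(c))
&\ge\sum_{k=0}^t\theta^k\bigl(\Pr(F_k)-\Pr(B\cap F_k)\bigr)\\
&\ge\frac12\sum_{k=0}^t\theta^k\,\Pr(F_k)-t\Delta^{-3}
\ \ge\ \frac{\theta^t}{2}\,\Pr(F_0\cup\dots\cup F_t)-\Delta^{-2}.
\end{align*}

It remains to sum over the colours. If $F_0\cup\dots\cup F_t$ fails for $c$,
then $c$ appears at least $t+1$ times on $N$, or it appears on some $u\in N$
with $\Lambda_u\le t+1$. By Lemma~\ref{basic}, the expected number of colours
for which $F_0\cup\dots\cup F_t$ holds is therefore at least
\[
q-\frac{\Delta}{t+1}-\frac{(t+1)\Delta}{\ell}
\ge\Bigl(\frac\epsilon2-o(1)\Bigr)\frac{\Delta\log\log\Delta}{\log\Delta}
\ge\frac{\Delta}{\log\Delta}.
\]
Since $\theta^t=\Delta^{-4/(4+\epsilon)+o(1)}$ and $q\le\Delta$, we conclude
that
\[
\E(\Lambda_v)\ge\frac{\theta^t\Delta}{2\log\Delta}-1
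=\Delta^{\epsilon/(4+\epsilon)+o(1)}\ge\ell .
\]
This proves~\eqref{goal}, and with it the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
This time we take $q=\lfloor(1+\epsilon)\Delta/\log\Delta\rfloor$,
$\ell=\Delta^{\epsilon/3}$, and $\theta=1$. If $\{u,v\}$ is a maximal clique,
then $u$ has no neighbour in $N(v)$, so we may assume that $u\in I_v$. Call a
maximal clique \emph{missed} if it contains $v$ and avoids $I_v$. Every missed
clique now has at least three vertices.

Put $I=I_v\cap S$, and expose the colours on $S-I$. By~\eqref{product}, the
colours of the vertices $u\in I$ are now independent, and each is uniform among
the $\Lambda_u$ colours $c$ with $\lambda_u(c)=1$. Let
$J=\{u\in I:\Lambda_u>\log\Delta\}$, and expose the colours on $I-J$ as well.

Call a colour \emph{lost} if it appears on $I-J$, or on all of $K-v$ for some
missed clique $K$. By Lemma~\ref{basic}, the expected number of lost colours is
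at most
\[
\frac{\Delta\log\Delta+\Delta^{1+\epsilon/4}}{\ell}=o(q).
\]
So, with probability at least $\frac12$, the set $C$ of colours that are not
lost has size $m=(1-o(1))q$. Suppose that this happens. If $c\in C$ does not
appear on $J$, then $\lambda_v(c)=1$. By the inequality of arithmetic and
geometric means, the conditional expectation of $\Lambda_v$ is thus at least
\[
\sum_{c\in C}\ \prod_{\substack{u\in J\\ \lambda_u(c)=1}}
\Bigl(1-\frac1{\Lambda_u}\Bigr)
\ge m\prod_{u\in J}\Bigl(1-\frac1{\Lambda_u}\Bigr)^{\Lambda_u/m}
\ge m\,e^{-(1+o(1))\Delta/m}
=\Delta^{\epsilon/(1+\epsilon)+o(1)}.
\]
As $\epsilon\le1$, this exceeds $2\ell$, and~\eqref{goal} follows.
\end{proof}

\section{An Obstruction from Rook's Graphs and A Remaining Question}
\label{sec:rook}

The procedure of~\cite{JMRS} starts with every vertex blank. Each step picks a
vertex $v$ and recolours all of $N(v)$. In this step, a vertex $u\in N(v)$ draws
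from a list $L^v_u$, which consists of blank and the colours absent from
$N(u)-N(v)$. At the end, the blank vertices are coloured so that none of them is
in a monochromatic edge. The proof of~\eqref{claim} consists in arguing that
this succeeds with positive probability.

The \emph{rook's graph} $R_m$ has the cells of an $m\times m$ board as its
vertices, with two cells adjacent if they share a row or a column. Its maximum
degree is $\Delta=2m-2$.

\begin{proposition}
Every colouring of $R_m$ that this procedure can produce uses at least
$m/2>\Delta/4$ colours.
\end{proposition}

\begin{proof}
We claim that, at all times, every connected set $X$ of at least two vertices
with a common non-blank colour lies in the neighbourhood of some vertex. This is
vacuous at the start. Just after $N(v)$ is recoloured, no edge leaving $N(v)$
has the same non-blank colour at both ends. So either $X\subseteq N(v)$, or $X$
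avoids $N(v)$ and was monochromatic before the step. The final stage creates no
monochromatic edge, and the claim follows.

In $R_m$, a neighbourhood consists of part of a row and part of a column, with
no edge between the two parts. Hence every connected monochromatic set lies in
one row or in one column. It follows that each cell is the only one of its
colour in its row, or the only one of its colour in its column. Each colour is
therefore used on at most $2m$ of the $m^2$ cells.
\end{proof}

The step of~\cite{JMRS} that fails is the adaptation of Lemma~8 of~\cite{M},
which reconstructs a run of the algorithm from its log. The log records the
colours on $N(v)$ \emph{before} each recolouring, as an index into a set of
assignments from the current lists. (Molloy draws attention to this in the first
remark after his Lemma~7.) When triangles are present, an earlier step may have
given $u\in N(v)$ the same colour as a neighbour outside $N(v)$. That colour is
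then not in $L_u^v$, so the old assignment has no index and cannot be recorded.

Rook's graphs do not refute~\eqref{claim} itself, since the chessboard colouring
is a clique colouring. There is also evidence for its order of magnitude. A
recent manuscript of OpenAI~\cite{O} proves that $K_r$-free graphs have
chromatic number $O_r(\Delta/\log\Delta)$, which bounds their clique chromatic
number as well. That constant depends on $r$, whereas Theorem~\ref{general} is
uniform in the clique number.

Our factor $\log\log\Delta$ comes from $\log(1/\theta)$, the price paid for each
monochromatic edge. Can it be removed for all graphs, and if so,
does~\eqref{claim} hold?

\begin{thebibliography}{99}

\bibitem{A}
N. Alon.
\newblock Independence numbers of locally sparse graphs and a Ramsey type
problem.
\newblock {\em Random Structures and Algorithms}, 9:271--278, 1996.

\bibitem{BGGPS}
G. Bacs\'o, S. Gravier, A. Gy\'arf\'as, M. Preissmann, and A. Seb\H{o}.
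\newblock Coloring the maximal cliques of graphs.
\newblock {\em SIAM J.\ Discrete Mathematics}, 17(3):361--376, 2004.

\bibitem{HP}
E. Hurley and F. Pirot.
\newblock Colouring locally sparse graphs with the first moment method.
\newblock arXiv:2109.15215, 2021.

\bibitem{JMRS}
G. Joret, P. Micek, B. Reed, and M. Smid.
\newblock Tight bounds on the clique chromatic number.
\newblock {\em Electronic J.\ of Combinatorics}, 28(3):\#P3.51, 2021.
arXiv:2006.11353.

\bibitem{Ma}
A. Martinsson.
\newblock A simplified proof of the Johansson--Molloy theorem using the
Rosenfeld counting method.
\newblock arXiv:2111.06214, 2021.

\bibitem{M}
M. Molloy.
\newblock The list chromatic number of graphs with small clique number.
\newblock {\em J.\ Combinatorial Theory Ser.\ B}, 134, 2019. arXiv:1701.09133.

\bibitem{O}
OpenAI.
\newblock Correspondence coloring graphs with a forbidden clique.
\newblock Manuscript, 5 October 2026, \texttt{github.com/openai/math}.

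\bibitem{R}
M. Rosenfeld.
\newblock Another approach to non-repetitive colorings of graphs of bounded
degree.
\newblock {\em Electronic J.\ of Combinatorics}, 27(3):\#P3.43, 2020.

\bibitem{S}
J. B. Shearer.
\newblock On the independence number of sparse graphs.
\newblock {\em Random Structures and Algorithms}, 7:269--271, 1995.

\end{thebibliography}
\end{document}
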